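\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\IND}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Sparse recovery in polynomial time without higher moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be an $N\times d$ matrix whose rows are independent copies of an isotropic random vector $X$. Under a small-ball condition, exhaustive search recovers every $s$-sparse vector from $N\sim s\log(ed/s)$ measurements. Basis pursuit needs, in addition, a number of moments that grows with the dimension. We show that efficient recovery does not: a linear program applied to a truncated version of $\Gamma$ succeeds with the same number of measurements under the small-ball condition alone. A convex variant attains the minimax rate in sparse regression.

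For matrices with independent, identically distributed entries we remove the moment assumptions altogether. A polynomial-time procedure recovers all $s$-sparse vectors from $N\sim s\log(ed/s)$ measurements, whatever the non-degenerate law of the entries.
\end{abstract}

\section{Introduction}

Reconstructing a sparse vector from a few random linear measurements is the founding problem of compressed sensing (see, e.g., \cite{CT05,Don06,FR13}). The setting is as follows. Let $X=(X(1),\dots,X(d))$ be a random vector in $\R^d$, let $X_1,\dots,X_N$ be independent copies of $X$, and let $\Gamma$ be the matrix with these rows. An unknown $\beta\in\R^d$ is $s$-sparse, meaning that it has at most $s$ nonzero coordinates. One receives $\Gamma$ and $y=\Gamma\beta$, possibly corrupted by noise, and has to return $\beta$. We look for \emph{uniform} guarantees, in which a single draw of $\Gamma$ serves all $s$-sparse vectors.

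Two decoders are classical. The first searches for the sparsest solution of $\Gamma b=y$, and is intractable in general. The second, \emph{basis pursuit}, minimizes $\|b\|_1$ subject to $\Gamma b=y$, and is a linear program. For a gaussian matrix both succeed when $N\sim s\log(ed/s)$. For heavy-tailed matrices they behave very differently, and to describe how we need a definition.

\begin{Definition}\label{def:sb}
A random vector $X$ is \emph{isotropic} if $\E\inr{X,t}^2=\|t\|_2^2$ for every $t\in\R^d$. It satisfies the \emph{small-ball condition} with constants $u,p>0$ if $\PP(|\inr{X,t}|\ge u\|t\|_2)\ge p$ for every $t\in\R^d$.
\end{Definition}

The following summarizes, in the isotropic case, results of Lecu\'e and Mendelson.

\begin{Theorem}[\cite{LM17}]\label{thm:LM}
\begin{description}
\item{(1)} If $X$ is isotropic and satisfies the small-ball condition, and $N\ge c(u,p)s\log(ed/s)$, then with high probability exhaustive search recovers every $s$-sparse vector.
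\item{(2)} The same is true of basis pursuit if, in addition, $\|X(j)\|_{L_q}\lesssim\sqrt q$ for all $j$ and all $2\le q\lesssim\log d$.
\item{(3)} If $N\log N\le cd$, there is an isotropic $X$ with independent, identically distributed coordinates, satisfying this moment bound for $q\le c\log d/\log N$, for which with probability at least $1/2$ basis pursuit fails on some $1$-sparse vector.
\end{description}
\end{Theorem}

Thus no fixed number of moments is enough for basis pursuit. The obstruction is a family of columns, each containing one huge entry, that together explain $y$ at a small $\ell_1$ cost. Normalizing the columns is the obvious remedy, but Mendelson \cite{Men18}, answering a question of Lecu\'e, showed that it fails too. This leaves the question studied here.

\begin{quote}
\emph{Are the higher moments the price of efficient computation? Or can a polynomial-time decoder recover all $s$-sparse vectors from $O(s\log(ed/s))$ measurements under the small-ball condition alone?}
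\end{quote}

\subsection{The benchmark and earlier work}

The number $s\log(ed/s)$ cannot be reduced once the decoder has to tolerate noise. Indeed, suppose that it returns $\hat\beta$ with $\|\hat\beta-\beta\|_2\le (C/N)\|y-\Gamma\beta\|_1$ for every $y$ and every $s$-sparse $\beta$. Take a $1/2$-separated set of $\exp(cs\log(ed/s))$ unit $s$-sparse vectors. Its image under $\Gamma$ is $1/(2C)$-separated in the norm $N^{-1}\|\cdot\|_1$. If $X$ is isotropic, then with probability at least $3/4$ half of the image lies in the ball of radius $8$. Comparing volumes gives $N\ge c(C)s\log(ed/s)$, up to an additive constant. For random noise of level $\sigma$ the benchmark is the minimax rate $\sigma\sqrt{s\log(ed/s)/N}$ (see \cite{BLT18}).

Later analyses of basis pursuit \cite{DLR18,AK22} still use a logarithmic number of moments, as Theorem~\ref{thm:LM} says they must. Recently, Fu, Xu, Zhang and Tao \cite{FXZT26} showed that isotropy and a small-ball condition do not yield gaussian restricted eigenvalue bounds on descent cones of general polyhedral norms.

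Several works modify the decoder. Fan, Wang and Zhu \cite{FWZ21} truncate the data before running the Lasso; they need four moments and $N\gtrsim s^2\log d$. Wei \cite{Wei18} makes the sample size linear in $s$ for a thresholded least squares procedure, assuming more than twenty moments. Hard thresholding with robust gradient estimates \cite{LLC19} uses about $s\log d$ measurements per iteration under four moments, for a fixed target $\beta$. The median-of-means versions of the Lasso \cite{LuM19,LL20} assume a logarithmic number of moments and are not known to be computable in polynomial time. Without moments, Li and Zhang \cite{LZ13} recover a fixed vector using one particular family of ensembles, the $\alpha$-stable ones with $\alpha$ close to $0$.

To our knowledge, no efficient decoder was known to reach the benchmark under two moments, or for an arbitrary law of independent entries.

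\subsection{From covariance estimation to sparse recovery}

Our starting point is the covariance estimator of Mendelson and Zhivotovskiy \cite{MZ20}. The error of the median-type procedure they use is governed by an expected supremum, which heavy tails can make too large. They therefore apply the procedure to a \emph{truncated} vector, at the level where the bias caused by truncation balances that supremum.

We use the same idea with a coordinatewise truncation. The new difficulty is that under two moments the truncation is not a small perturbation in $L_2$, at any level (see Example~\ref{ex}). It is small in two other senses. It is small in $L_1$. And for an $s$-sparse $\beta$ it changes $\inr{X_i,\beta}$ for only a few indices $i$, which may be regarded as outliers. A median-type convex loss can exploit both facts.

\begin{Definition}\label{def:reg}
Let $L\ge1$ and $0<\kappa\le 1$. A random vector $X$ is \emph{$(L,\kappa)$-regular} if $\max_j\E X(j)^2\le1$ and, for every $t\in\R^d$,
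\[
\kappa\|t\|_2\le\|\inr{X,t}\|_{L_2}\le L\|\inr{X,t}\|_{L_1}.
\]
\end{Definition}

An isotropic vector satisfying the small-ball condition is $(1/(up),1)$-regular.

\begin{Definition}\label{def:trunc}
For $1\le s\le d$ and $0<\delta<1$ set
\[
\ell=\log\frac{ed}{s}+\log\frac1\delta,\qquad T=\sqrt{\frac N\ell},\qquad \theta=\frac{\sqrt s}{T}=\sqrt{\frac{s\ell}{N}}.
\]
Let $\tilde X$ be the vector with coordinates $\tilde X(j)=X(j)\IND_{\{|X(j)|\le T\}}$, and define $\tilde X_i$ in the same way. Errors are measured in the norm
\[
\tn{t}=\max\Bigl\{\|\inr{X,t}\|_{L_2},\ \frac{\|t\|_1}{\sqrt s}\Bigr\},
\]
which for a regular vector dominates $\kappa\|t\|_2$.
\end{Definition}

Let $H$ be the Huber function: $H(u)=u^2/2$ if $|u|\le1$, and $H(u)=|u|-1/2$ otherwise. Our first result answers the question above.

\begin{Theorem}\label{thm:main}
There are positive constants $c_0,\dots,c_3$, depending only on $L$ and $\kappa$, with the following property. Let $X$ be $(L,\kappa)$-regular and let $N\ge c_0s\ell$.
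\begin{description}
\item{(1)} With probability at least $1-3\delta$, for every $s$-sparse $\beta$, every $y\in\R^N$ and every $O\subset\{1,\dots,N\}$ with $|O|\le c_1N$, any minimizer $\hat\beta$ of
\begin{equation}\label{eq:LP}
\frac1N\sum_{i=1}^N|y_i-\inr{\tilde X_i,b}|+\frac{\kappa}{4L\sqrt s}\|b\|_1
\end{equation}
satisfies
\[
\tn{\hat\beta-\beta}\le\frac{16L}{\kappa}\cdot\frac1N\sum_{i\notin O}|y_i-\inr{X_i,\beta}|.
\]
In particular, if $y=\Gamma\beta$ then $\hat\beta=\beta$.
\item{(2)} Let $(X_i,\xi_i)$ be independent copies of $(X,\xi)$. Suppose that, conditionally on $X$, the noise $\xi$ is symmetric and $\PP(|\xi|\le\sigma/2\mid X)\ge1/2$ for some $\sigma>0$. With probability at least $1-3\delta$, for every $s$-sparse $\beta$ and $y_i=\inr{X_i,\beta}+\xi_i$, any minimizer $\hat\beta$ of
\begin{equation}\label{eq:Huber}
\frac\sigma N\sum_{i=1}^NH\Bigl(\frac{y_i-\inr{\tilde X_i,b}}{\sigma}\Bigr)+\frac{c_2}{T}\|b\|_1
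\end{equation}
satisfies
\[
\tn{\hat\beta-\beta}\le c_3\,\sigma\sqrt{\frac{s\bigl(\log(ed/s)+\log(1/\delta)\bigr)}{N}}.
\]
\end{description}
\end{Theorem}

Minimizing \eqref{eq:LP} is a linear program, and minimizing \eqref{eq:Huber} is a convex quadratic program. For $\delta\ge s/(ed)$ both parts match the benchmarks.

\begin{Remark}
If $X$ is centred and the noise is independent of $X$, the symmetry in (2) is no restriction. Subtract consecutive observations and divide by $\sqrt2$. The new design is $(\sqrt2L,\kappa)$-regular by Jensen's inequality, and the new noise is symmetric. If $\xi$ has a variance, one may then take $\sigma=3\sqrt{{\rm Var}(\xi)}$.
\end{Remark}

The examples of \cite{LM17,Men18} have independent, identically distributed entries. For such matrices even the second moment can be dropped, and the failure probability becomes exponentially small.

\begin{Theorem}\label{thm:iid}
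For every $0<p\le1$ there are positive constants $c_1,c_2,c_3$, depending only on $p$, with the following property. Let the entries of $\Gamma$ be independent copies of a random variable $\zeta$. Suppose that $\PP(|\zeta-\zeta'|\ge\kappa)\ge p$ for some $\kappa>0$, where $\zeta'$ is an independent copy of $\zeta$, and let $N\ge c_1s\log(ed/s)$.

There is a procedure that receives only $\Gamma$, $s$ and $y\neq0$, and produces $s$-sparse vectors $b_0,b_1,\dots$ using $O(sdN\log N)$ arithmetic operations for each. With probability at least $1-\exp(-c_2N)$, the map $\Gamma$ is injective on $s$-sparse vectors, and for every $s$-sparse $\beta$, every $y\ne 0$ and every $n\ge0$, setting $\rho_n=2^{1-n}\|y\|_2$,
\begin{equation}\label{eq:iid}
\frac1N\sum_{i=1}^N\min\Bigl\{\frac{|y_i-\inr{X_i,\beta}|}{\rho_n},1\Bigr\}\le c_3\quad\Longrightarrow\quad\|b_n-\beta\|_2\le\frac{\rho_n}{\kappa}.
\end{equation}
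\end{Theorem}

Every non-constant $\zeta$ satisfies the hypothesis for some $\kappa$ and $p$. The condition in \eqref{eq:iid} allows small noise on all the measurements and arbitrary errors on a constant fraction of them.

\begin{Remark}
If $y=\Gamma\beta$, the condition in \eqref{eq:iid} holds for every $n$. As soon as $\rho_n<\kappa\min\{|\beta_j|:\beta_j\ne0\}$, the support of $b_n$ contains that of $\beta$. After each stage one may try to solve $\Gamma b=y$ on the support of $b_n$, and by injectivity the first solution found is $\beta$. Hence the recovery is exact, and the number of stages is logarithmic in the dynamic range of the problem.
\end{Remark}

Some ingredients have a history. Coordinatewise truncation of the design appears in \cite{FWZ21,Wei18}. The objective \eqref{eq:LP} is the LAD-Lasso \cite{WLJ07}. For gaussian designs, the tolerance of $\ell_1$ and Huber losses to corrupted responses is well understood \cite{CT05,KP19,DT19}. The procedure of Theorem~\ref{thm:iid} alternates greedy coordinate steps with sparsification, as does the decoder of Berinde and Indyk \cite{BI09} for expander matrices. Here it is run on a truncated loss, in stages, and as in \cite{MZ20} a stage needs to know the relevant scale only roughly.

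\vskip0.3cm
A word on notation. The letters $c,C$ stand for positive absolute constants, unless a dependence is indicated. We write $a\lesssim b$ for $a\le Cb$, and $a\sim b$ if also $b\lesssim a$. The standard basis of $\R^d$ is $(e_j)$, and $X_{ij}=X_i(j)$.

\section{Proof of Theorem \ref{thm:main}}

We begin with the two senses in which truncation is harmless. For $S\subset\{1,\dots,d\}$ put
\[
I_S=\{i:\ |X_{ij}|>T\text{ for some }j\in S\}.
\]
If $\beta$ is supported on $S$ and $i\notin I_S$, then $\inr{\tilde X_i,\beta}=\inr{X_i,\beta}$.

\begin{Lemma}\label{lem:trunc}
For every $t\in\R^d$ one has $\E|\inr{X-\tilde X,t}|\le\theta\tn{t}$. Moreover, with probability at least $1-\delta$, $|I_S|\le4\theta^2N$ for every $S$ with $|S|\le s$.
\end{Lemma}

\begin{proof}
Since $\E|X(j)|\IND_{\{|X(j)|>T\}}\le1/T$, the expectation is at most $\|t\|_1/T\le\theta\tn t$.

By Chebyshev's inequality, $|I_S|$ is a binomial variable of mean at most $Ns/T^2=\theta^2N=s\ell$. Hence $\E e^{|I_S|}\le e^{2s\ell}$ and $\PP(|I_S|>4s\ell)\le e^{-2s\ell}$. It suffices to consider sets of cardinality $s$, of which there are at most $e^{s\ell}$, and $e^{-s\ell}\le\delta$.
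\end{proof}

The benefit of truncation is the following uniform law, whose error term is the gaussian one.

\begin{Lemma}\label{lem:unif}
There is an absolute constant $C_0$ with the following property. Let $(X_i,\xi_i)$ be independent copies of $(X,\xi)$. Let $f(u,\xi)$ be $1$-Lipschitz in $u$, with $f(0,\xi)=0$. With probability at least $1-\delta$,
\[
\sup_{\tn t\le1}\Bigl|\frac1N\sum_{i=1}^Nf(\inr{\tilde X_i,t},\xi_i)-\E f(\inr{X,t},\xi)\Bigr|\le\frac{C_0\theta}{\kappa}.
\]
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:trunc}, replacing $X$ by $\tilde X$ in the expectation costs at most $\theta$. Let $Z$ be the resulting supremum. Let $(\varepsilon_i)$ be independent random signs and put $g=N^{-1}\sum_i\varepsilon_i\tilde X_i$. By symmetrization and the contraction principle \cite[Lemma 6.3, Theorem 4.12]{LT91},
\[
\E Z\le4\,\E\sup_{\tn t\le1}\inr{g,t}.
\]
As $\cosh x\le1+x^2$ for $|x|\le 1$, we have $\E\exp(\pm Ng_j/T)\le\exp(N/T^2)=e^\ell$. Since $N/T=\ell T$ and $\ell\ge1$, it follows that $\PP(T|g_j|>2+v)\le2e^{-\ell-v}$ for $v\ge0$. Therefore $\E(T|g_j|-2)_+^2\le4e^{-\ell}\le4s/d$. Now
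\[
T\inr{g,t}\le2\|t\|_1+\|t\|_2\Bigl(\sum_{j=1}^d(T|g_j|-2)_+^2\Bigr)^{1/2},
\]
and $\tn t\le 1$ implies $\|t\|_1\le\sqrt s$ and $\|t\|_2\le1/\kappa$. Thus $\E Z\le16\theta/\kappa$.

Talagrand's inequality (see \cite[Theorem 12.5]{BLM13}) states that for a class of functions bounded by $b$ in absolute value and with second moments at most $v$, with probability at least $1-\delta$,
\[
Z\le2\E Z+C\Bigl(\sqrt{\frac{v\log(1/\delta)}N}+\frac{b\log(1/\delta)}N\Bigr).
\]
Here one may take $b=T\sqrt s$ and $v=s$, and each term in the brackets is at most $\theta$.
\end{proof}

Fix $0<\alpha\le1$ and apply the lemma to $f(u)=(|u|-\alpha^{-1/2})_+$. Note that $f(u)\le\sqrt\alpha\,u^2$ and $|u|\le\alpha^{-1/2}+f(u)$. By homogeneity, with probability at least $1-\delta$,
\begin{equation}\label{eq:few}
\frac1N\sum_{i\in I}|\inr{\tilde X_i,t}|\le\Bigl(2\sqrt\alpha+\frac{C_0\theta}\kappa\Bigr)\tn t\qquad\text{for all }t\text{ and all }|I|\le\alpha N.
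\end{equation}
Also, if $\beta$ is supported on $S$ and $|S|\le s$, then for every $h\in\R^d$,
\begin{equation}\label{eq:pen}
\|\beta+h\|_1-\|\beta\|_1\ge\|h\|_1-2\sum_{j\in S}|h_j|\ge\|h\|_1-\frac{2\sqrt s}\kappa\|\inr{X,h}\|_{L_2}.
\end{equation}

\subsubsection*{Part (1). Exact and stable recovery}

Put $\lambda=\kappa/(4L)$, $\alpha=(\lambda/16)^2$ and $c_1=\alpha/2$. Since $\theta^2\le1/c_0$, we may choose $c_0$ so that $4\theta^2\le\alpha/2$ and $3C_0\theta/\kappa\le\lambda/4$. Consider the event on which Lemma~\ref{lem:trunc}, the bound \eqref{eq:few}, and Lemma~\ref{lem:unif} for $f(u)=|u|$ all hold. On it, for every $t$,
\begin{equation}\label{eq:low}
\frac1N\sum_{i=1}^N|\inr{\tilde X_i,t}|\ge\frac1L\|\inr{X,t}\|_{L_2}-\frac{C_0\theta}\kappa\tn t.
\end{equation}

Let $S$ be the support of $\beta$ and let $I=I_S\cup O$, so that $|I|\le\alpha N$. Set
\[
h=\hat\beta-\beta,\qquad u_i=\inr{\tilde X_i,h},\qquad r_i=y_i-\inr{\tilde X_i,\beta},\qquad \nu=\frac1N\sum_{i\notin O}|y_i-\inr{X_i,\beta}|.
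\]
For $i\notin I$ we have $r_i=y_i-\inr{X_i,\beta}$ and $|r_i-u_i|-|r_i|\ge|u_i|-2|r_i|$. For $i\in I$ we use $|r_i-u_i|-|r_i|\ge-|u_i|$. Compare the values of \eqref{eq:LP} at $\hat\beta$ and at $\beta$. By \eqref{eq:few}, \eqref{eq:pen} and \eqref{eq:low},
\begin{align*}
0&\ge\frac1N\sum_{i=1}^N|u_i|-\frac2N\sum_{i\in I}|u_i|-2\nu+\frac{\lambda\|h\|_1}{\sqrt s}-\frac{\|\inr{X,h}\|_{L_2}}{2L}\\
&\ge\frac{\|\inr{X,h}\|_{L_2}}{2L}+\frac{\lambda\|h\|_1}{\sqrt s}-\frac\lambda2\tn h-2\nu\ \ge\ \frac\lambda2\tn h-2\nu.
\end{align*}
Hence $\tn h\le4\nu/\lambda=16L\nu/\kappa$. \qed

\subsubsection*{Part (2). Random noise}

By rescaling, assume that $\sigma=1$. Set
\[
C_1=8+\frac{3C_0}\kappa,\qquad c_2=2C_1,\qquad c_3=\frac{256L^2C_1}{\kappa^2},\qquad r=c_3\theta.
\]
Choose $c_0$ so that also $r\le1/L$ and $4\theta^2\le1$. Let $F$ be the objective \eqref{eq:Huber}. As $F$ is convex, it suffices to show that $F(\beta+rv)>F(\beta)$ whenever $\tn v=1$.

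The function $f(u,\xi)=(H(\xi-ru)-H(\xi))/r$ is $1$-Lipschitz in $u$ and vanishes at $u=0$. Consider the event on which Lemma~\ref{lem:trunc}, Lemma~\ref{lem:unif} for this $f$, and \eqref{eq:few} for $\alpha=4\theta^2$ all hold. Let $S$ be the support of $\beta$ and put $u_i=\inr{\tilde X_i,v}$. When one moves from $\beta$ to $\beta+rv$, the $i$-th Huber term changes by exactly $rf(u_i,\xi_i)$ if $i\notin I_S$. Otherwise it changes by at least $-r|u_i|\ge r(f(u_i,\xi_i)-2|u_i|)$. Writing $x=\|\inr{X,v}\|_{L_2}\le1$ and using \eqref{eq:pen},
\begin{equation}\label{eq:F}
\frac{F(\beta+rv)-F(\beta)}r\ge\E f(\inr{X,v},\xi)-C_1\theta+2C_1\theta\Bigl(\frac{\|v\|_1}{\sqrt s}-\frac{2x}\kappa\Bigr).
\end{equation}

Let $U=r\inr{X,v}$. By conditional symmetry,
\[
r\,\E f(\inr{X,v},\xi)=\E\Bigl[\frac{H(\xi+U)+H(\xi-U)}2-H(\xi)\Bigr].
\]
The expression in brackets is nonnegative and nondecreasing in $|U|$. It equals $U^2/2$ when $|\xi|,|U|\le1/2$. The expectation is therefore at least $\frac14\E\min\{U^2,1/4\}$. Since $\min\{|U|,1/2\}\ge|U|-U^2/2$ and $rx\le1/L$,
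\[
\bigl(\E\min\{U^2,1/4\}\bigr)^{1/2}\ge\frac{rx}L-\frac{r^2x^2}2\ge\frac{rx}{2L}.
\]
Thus $\E f(\inr{X,v},\xi)\ge rx^2/(16L^2)$, and the right-hand side of \eqref{eq:F} is at least
\[
C_1\theta\Bigl(\frac{16x^2}{\kappa^2}-\frac{4x}\kappa+\frac{2\|v\|_1}{\sqrt s}-1\Bigr).
\]
If $x=1$ this is positive because $\kappa\le1$. Otherwise $\|v\|_1=\sqrt s$, and it is positive because $16w^2-4w\ge-1/4$ for every real $w$. \qed

\section{Proof of Theorem \ref{thm:iid}}

Replace the rows of $\Gamma$ and the entries of $y$ by the differences of disjoint consecutive pairs. This leaves $\lfloor N/2\rfloor$ measurements and multiplies the left-hand side of \eqref{eq:iid} by at most $3$. The new $y$ has Euclidean norm at most $\rho_0$. We keep the numbers $\rho_n$ computed from the original data, and from now on assume that
\[
\zeta\text{ is symmetric},\qquad\PP(|\zeta|\ge\kappa)\ge p,\qquad\|y\|_2\le\rho_0.
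\]

Without a variance there is no natural level at which to truncate the entries. We truncate the residuals instead, at the current scale of the error. Let
\[
\phi(w)=\min\{w^2,1\},
\]
and fix an integer $J$, an absolute constant, such that $(2/(J+2))^{1/10}\le1/20$.

\begin{framed}
\noindent{\bf The decoder}

\vskip6pt
\noindent Set $b_0=0$. To pass from $b_n$ to $b_{n+1}$:
\begin{itemize}
\item Start from $b=b_n$ and consider the loss $\frac1N\sum_{i=1}^N\phi\bigl((y_i-\inr{X_i,b})/\rho_n\bigr)$.
\item Repeat $Js$ times: replace $b$ by a minimizer of the loss among the vectors $b+ue_j$, where $u\in\R$ and $1\le j\le d$.
\item Let $b_{n+1}$ keep the $s$ coordinates of $b$ that are largest in absolute value, and vanish elsewhere.
\end{itemize}
\end{framed}

For a fixed $j$, the loss is a continuous, piecewise quadratic function of $u$. It has at most $2N$ breakpoints and is constant near $\pm\infty$. Sorting the breakpoints gives its minimum in $O(N\log N)$ operations, so a stage costs $O(sdN\log N)$ operations.

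Progress is measured by a functional adapted to the law of $\zeta$:
\[
\Phi(u)=\E\phi(u\zeta),\qquad m(h)=\sum_{j=1}^d\Phi(h_j).
\]
The function $\Phi$ is even, continuous and nondecreasing in $|u|$, and it satisfies
\begin{equation}\label{eq:Phi}
\Phi(u+u')\le2\Phi(u)+2\Phi(u'),\qquad\Phi(u)\ge p\,\phi(\kappa u).
\end{equation}
For $h\in\R^d$ and $z\in\R^N$ put
\[
\cL_z(h)=\frac1N\sum_{i=1}^N\phi(\inr{X_i,h}+z_i),\qquad\nu(z)=\frac1N\sum_{i=1}^N\min\{|z_i|,1\}.
\]
The loss of $b$ at scale $\rho$ is $\cL_z(h)$ with $h=(\beta-b)/\rho$ and $z=(y-\Gamma\beta)/\rho$. The main point is that, although $\cL_z$ is not convex, it can be decreased by correcting one coordinate.

\begin{Lemma}\label{lem:core}
There is an absolute constant $m_*>0$ with the following property. Let $m_1=\min\{m_*,p/3\}$ and $0<\eta\le m_1$. There are $c_1,c_2,c_3>0$, depending only on $\eta$, such that if $1\le k\le d$ and $N\ge c_1k\log(ed/k)$, then with probability at least $1-\exp(-c_2N)$, for every $k$-sparse $h$ and every $z$ with $\nu(z)\le c_3$:
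\begin{description}
\item{(1)} $\frac9{10}\min\{m(h),m_1\}-\eta\le\cL_z(h)\le m(h)+\eta$;
\item{(2)} if $m(h)\le m_1$, then
\[
\sum_{j=1}^d\bigl(\cL_z(h)-\cL_z(h-h_je_j)\bigr)\ge\frac{m(h)}{10}-\eta.
\]
\end{description}
\end{Lemma}

The lemma is proved in Section~\ref{sec:core}. We apply it with
\[
m_0=m_1/2,\qquad\eta=m_0/1000,\qquad k=\min\{(J+2)s,d\},
\]
and work on its event. Note that $k\log(ed/k)\le(J+2)s\log(ed/s)$. We may also assume that $N\ge1/\eta$.

Injectivity is immediate. If $h\ne0$ is $2s$-sparse, then $m(uh)\ge p$ for large $u$ by \eqref{eq:Phi}. Hence $\cL_0(uh)>0$ by (1), and $\Gamma h\ne0$.

Now suppose that $\nu((y-\Gamma\beta)/\rho_n)\le c_3$. The same bound then holds at all the earlier, larger scales. We prove by induction that
\begin{equation}\label{eq:inv}
m\bigl((\beta-b_q)/\rho_q\bigr)\le m_0\qquad\text{for }0\le q\le n.
\end{equation}
This suffices. Indeed, $m_0<p$, so by \eqref{eq:Phi} the inequality $m(h)\le m_0$ forces $\sum_j\phi(\kappa h_j)<1$, that is, $\|h\|_2<1/\kappa$.

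\subsubsection*{Step 1. The initial scale}

The loss of $b_0=0$ at scale $\rho_0$ is at most $\|y\|_2^2/(N\rho_0^2)\le\eta$. By (1), $m(\beta/\rho_0)\le 20\eta/9\le m_0$.

\subsubsection*{Step 2. The greedy moves}

Assume \eqref{eq:inv} for some $q<n$ and write $\rho=\rho_q$. Let $h^t=(\beta-b)/\rho$ after $t$ moves, and let $\Lambda_t$ be the corresponding loss. The vector $h^t$ is $(2s+t)$-sparse. The loss never increases, so $\Lambda_t\le\Lambda_0\le m_0+\eta$. As $m_0+2\eta<\frac9{10}m_1$, part (1) yields
\[
m(h^t)<m_1\qquad\text{and}\qquad\Lambda_t-\eta\le m(h^t)\le\frac{10}9(\Lambda_t+\eta).
\]
Setting one coordinate of $h^t$ to zero is an admissible move, and the sum in (2) has at most $2s+t$ nonzero terms. That sum is at least $(\Lambda_t-11\eta)/10$. Consequently
\[
\Lambda_{t+1}-11\eta\le\Bigl(1-\frac1{10(2s+t)}\Bigr)(\Lambda_t-11\eta).
\]
(When $\Lambda_t<11\eta$ this follows from $\Lambda_{t+1}\le\Lambda_t$.) Since $\sum_{t<Js}(2s+t)^{-1}\ge\log((J+2)/2)$, the choice of $J$ gives $\Lambda_{Js}\le11\eta+m_0/20$. Therefore $m(h^{Js})\le m_0/12$.

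\subsubsection*{Step 3. Sparsification and the next scale}

Let $b$ be the vector after the last move and put $h=h^{Js}$. Let $S'$ be the set of coordinates that are kept, and let $S$ be a set of cardinality $s$ containing the support of $\beta$. By \eqref{eq:Phi},
\[
m\Bigl(\frac{\beta-b_{q+1}}\rho\Bigr)\le\sum_{j\in S'}\Phi(h_j)+2\sum_{j\in S\setminus S'}\Phi(h_j)+2\sum_{j\in S\setminus S'}\Phi(b(j)/\rho).
\]
The sets $S\setminus S'$ and $S'\setminus S$ have the same size. The coordinates of $b$ on the second are at least as large in absolute value as those on the first, and on the second $|b(j)|/\rho=|h_j|$. So the last sum is at most $\sum_{j\in S'\setminus S}\Phi(h_j)$, and the right-hand side is at most $3m(h)\le m_0/4$. Halving the scale multiplies $m$ by at most $4$, which gives \eqref{eq:inv} for $q+1$. \qed

\section{Proof of Lemma \ref{lem:core}}\label{sec:core}

It is enough to prove the lemma with $c_3=\eta$ and with an error of $60\eta$ in (1) and (2), since one may then replace $\eta$ by $\eta/60$.

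Fix $\tau=1/200$. For a row $X$ and a vector $h$ let $a_j=X(j)h_j$. These are independent symmetric random variables. Call $a_j$ \emph{large} if $|a_j|>\tau$ and \emph{small} otherwise, and define
\[
W=\sum_ja_j,\qquad B=\sum_j\phi(a_j),\qquad A=\sum_{a_j\text{ small}}a_j,\qquad Q=\#\{j:a_j\text{ is large}\}.
\]
The same quantities for the row $X_i$ carry the index $i$. Writing $m=m(h)$, we have $\E B=m$, $\E A^2\le m$ and $\E Q\le m/\tau^2$. Recall that $\phi$ is $2$-Lipschitz.

\subsubsection*{Controlling the loss}

Since $\phi(W)\le(\sum_ja_j\IND_{\{|a_j|\le1\}})^2+\#\{j:|a_j|>1\}$, we have $\E\phi(W)\le m$. In the other direction,
\[
\phi(W)\ge A^2+\sum_{a_j\text{ large}}\phi(a_j)-\frac{A^4}4-Q(A^2+2|A|)-Q(Q-1).
\]
For $Q=0$ this is the inequality $\phi(A)\ge A^2-A^4/4$. For $Q=1$ it follows from the Lipschitz property, and for $Q\ge2$ the right-hand side is at most $0$.

The first two terms have total expectation $m$. Moreover, $\E A^4\le3m^2+\tau^2m$ and $\E Q(Q-1)\le m^2/\tau^4$. When $a_j$ is large it does not contribute to $A$, so by independence $\E Q(A^2+2|A|)\le(m/\tau^2)(m+2\sqrt m)$. Hence $\E\phi(W)\ge\frac9{10}m$ for $m\le m_*$, if $m_*$ is small enough. If $m(h)>m_1$, multiply $h$ by a factor in $(0,1)$ so that $m$ becomes $m_1$; this does not increase $\phi(W)$. Thus, for every $h$,
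\begin{equation}\label{eq:pop}
\frac9{10}\min\{m(h),m_1\}\le\E\phi(W)\le m(h).
\end{equation}

For a fixed support of size $k$, each set $\{x:|\inr{x,h}|>u\}$ is a union of two half-spaces in $\R^k$. By Sauer's lemma and a union over the supports, the class of these sets with $h$ being $k$-sparse and $u>0$ has VC dimension $V\lesssim k\log(ed/k)$. On a VC class, the empirical frequencies deviate uniformly from the probabilities by at most $C\sqrt{(V+t)/N}$, with probability at least $1-e^{-t}$ (see \cite[Chapter 13]{BLM13}). As $\phi(w)=\int_0^1\IND_{\{w^2>u\}}du$, for $c_1$ large enough we obtain that with probability at least $1-\exp(-c\eta^2N)$,
\begin{equation}\label{eq:VC}
|\cL_0(h)-\E\phi(W)|\le\eta\qquad\text{for every $k$-sparse }h.
\end{equation}
Finally, $|\cL_z(h)-\cL_0(h)|\le2\nu(z)$. Together with \eqref{eq:pop}, this proves (1).

\subsubsection*{The contribution of one row}

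For $z\in\R$ let $R=W+z$ and $D=\sum_j(\phi(R)-\phi(R-a_j))$. The sum in (2) is the average of $D$ over the rows. We claim that
\begin{equation}\label{eq:row}
D\ge\frac32\phi(W)-B-2Q\IND_{\{Q\ge2\}}-22|A|\IND_{\{|A|>1/8\}}-6\min\{|z|,1\}.
\end{equation}

Put $w=R\IND_{\{|R|<1\}}$. For every $j$,
\[
\phi(R)-\phi(R-a_j)\ge2wa_j-a_j^2.
\]
Indeed, use $\phi(R-a_j)\le(R-a_j)^2$ if $|R|<1$, and $\phi(R)=1$ otherwise. So the small coordinates contribute at least $2wA-\sum_{\text{small}}a_j^2$ to $D$. Each large one contributes at least $-1$. Therefore
\[
D\ge-2|A|-B-Q\ge\frac32\phi(W)-B-\Bigl(2|A|+Q+\frac32\Bigr).
\]
If $Q\ge2$ or $|A|>1/8$, the last bracket is at most $2Q\IND_{\{Q\ge2\}}+22|A|\IND_{\{|A|>1/8\}}$. If $Q\le1$, $|A|\le1/8$ and $|z|>1/2$, it is at most $11/4\le6\min\{|z|,1\}$. It remains to treat the case $Q\le1$, $|A|\le1/8$ and $|z|\le1/2$.

If $Q=0$, then $W=A$ and $w=W+z$, so $D\ge2\phi(W)-B-|z|$.

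If $Q=1$, let $a$ be the large coordinate, so that $W=a+A$. It contributes $\phi(R)-\phi(A+z)\ge\phi(W)-A^2-4|z|$. Hence
\[
D\ge\phi(W)-B-4|z|+\bigl(\phi(a)-A^2+2wA\bigr).
\]
If $|R|<1$ and $|a|\le1$, the bracket equals $W^2+2zA\ge\phi(W)-|z|$. Otherwise $|a|\ge7/8-|z|$, and the bracket is at least
\[
\frac{49}{64}-2|z|-\frac1{64}-\frac14=\frac12-2|z|\ge\frac12\phi(W)-2|z|.
\]
This proves \eqref{eq:row}.

\subsubsection*{Controlling $B$ and $Q$}

We discretize $h$ according to the values of $\Phi$. Let $h$ be $k$-sparse with $m(h)\le m_1$, and let $S$ be a set of cardinality $k$ containing its support. For $j\in S$ put $n_j=\lfloor k\Phi(h_j)/\eta\rfloor+1$, and let $v_j$ be the largest $u$ with $\Phi(u)\le n_j\eta/k$. This is finite, because $n_j\eta/k\le2m_1<p$, and by continuity $\Phi(v_j)=n_j\eta/k$. Set $v_j=0$ outside $S$. Then
\[
|h_j|\le v_j\ \text{ for all }j,\qquad\eta\le m(v)\le m(h)+\eta\le2m_1.
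\]
As $\sum_jn_j\le k/\eta$, the vectors $v$ obtained in this way form a deterministic set $\mathcal V$ with $|\mathcal V|\le\binom dk(e/\eta)^k$. Choose $c_1$ so large that
\begin{equation}\label{eq:card}
4^k|\mathcal V|\le e^{\eta N}.
\end{equation}

Fix $v\in\mathcal V$ and write $\bar m=m(v)$. The variable $\sum_iB_i(v)$ is a sum of independent $[0,1]$-valued terms with total mean $N\bar m$. Hence
\[
\E\exp\Bigl(\frac1{10}\sum_iB_i(v)\Bigr)\le\exp\bigl((e^{1/10}-1)N\bar m\bigr)\le\exp(0.11N\bar m).
\]
Next, $\PP(Q(v)\ge n)\le(\bar m/\tau^2)^n/n!$, and $e\bar m/\tau^2\le1$ if $m_*$ is small. Summing over $n\ge2$,
\[
\E\exp\bigl(Q(v)\IND_{\{Q(v)\ge2\}}\bigr)\le1+e^2\bar m^2/\tau^4.
\]
Both $B$ and $Q$ are nondecreasing in each $|h_j|$. By Markov's inequality and \eqref{eq:card}, with probability at least $1-2e^{-\eta N}$, for every $h$ as above,
\begin{equation}\label{eq:BQ}
\frac1N\sum_iB_i(h)\le1.1\bar m+20\eta,\qquad\frac1N\sum_iQ_i(h)\IND_{\{Q_i(h)\ge2\}}\le\frac{e^2\bar m^2}{\tau^4}+2\eta.
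\end{equation}

\subsubsection*{Controlling $A$}

The sum $A$ is not monotone in $h$. We bound it by a sum over columns, and take the supremum within each column.

Fix $v\in\mathcal V$ with support $S$. Taking $m_*\le\tau^4/2$, we have
\[
\lambda:=\frac1{2\tau}\log\frac{\tau^2}{\bar m}\ge50\log\frac1{\bar m}.
\]
For $\omega\in\{-1,0,1\}^N$ let $|\omega|$ be the number of its nonzero entries, and for $j\in S$ define
\[
M_j(\omega)=\sup_{|u|\le v_j}\Bigl|\sum_i\omega_iX_{ij}u\IND_{\{|X_{ij}u|\le\tau\}}\Bigr|.
\]
Condition on the absolute values $|X_{ij}|$, and arrange the indices with $\omega_i\ne0$ in increasing order of $|X_{ij}|$. By symmetry, $\omega_iX_{ij}=\varepsilon_i|X_{ij}|$ with independent random signs $\varepsilon_i$. Put $\gamma_i=\min\{|X_{ij}|v_j,\tau\}$. For $|u|\le v_j$, the function
\[
x\mapsto\frac{x|u|\IND_{\{x|u|\le\tau\}}}{\min\{xv_j,\tau\}},\qquad x>0,
\]
takes values in $[0,1]$; it is nondecreasing up to $\tau/|u|$ and vanishes afterwards. Its superlevel sets are therefore intervals. Integrating over the levels shows that, up to sign, the sum defining $M_j$ is an average of sums of $\varepsilon_i\gamma_i$ over intervals of indices. Thus
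\[
M_j(\omega)\le2\max_l\Bigl|\sum_{i\le l}\varepsilon_i\gamma_i\Bigr|.
\]
By L\'evy's inequality, the tail of this maximum is at most twice the tail of the full sum. Also $\cosh(2\lambda\gamma_i)\le1+(\gamma_i/\tau)^2e^{2\lambda\tau}=1+\gamma_i^2/\bar m$, and $\E\gamma_i^2\le\Phi(v_j)$. Removing the conditioning,
\[
\E e^{\lambda M_j(\omega)}\le4\prod_{i:\,\omega_i\ne0}\E\cosh(2\lambda\gamma_i)\le4\exp\bigl(|\omega|\Phi(v_j)/\bar m\bigr).
\]
The columns are independent, so $\E\exp(\lambda\sum_{j\in S}M_j(\omega))\le4^ke^{|\omega|}$. Consequently
\[
\E\sum_\omega\Bigl(\frac{\bar m^2}e\Bigr)^{|\omega|}\exp\Bigl(\lambda\sum_{j\in S}M_j(\omega)\Bigr)\le4^k(1+2\bar m^2)^N.
\]
By Markov's inequality and \eqref{eq:card}, with probability at least $1-e^{-\eta N}$, for every $v\in\mathcal V$ and every $\omega$,
\begin{equation}\label{eq:M}
\lambda\sum_{j\in S}M_j(\omega)\le|\omega|\log\frac e{\bar m^2}+2(\bar m^2+\eta)N.
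\end{equation}

Given $h$ and its discretization $v$, take $\omega_i={\rm sign}(A_i(h))\IND_{\{|A_i(h)|>1/8\}}$ and let $U=\sum_i\omega_iA_i(h)$. Then $U\le\sum_{j\in S}M_j(\omega)$ and $|\omega|\le8U$. Since $\log(e/\bar m^2)\le3\log(1/\bar m)\le\lambda/16$, the first term on the right of \eqref{eq:M} is at most $\lambda U/2$. As $\lambda\ge4$, we conclude that
\begin{equation}\label{eq:A}
\frac1N\sum_i|A_i(h)|\IND_{\{|A_i(h)|>1/8\}}=\frac UN\le\bar m^2+\eta.
\end{equation}

\subsubsection*{End of the proof}

Average \eqref{eq:row} over the rows, and insert \eqref{eq:pop}, \eqref{eq:VC}, \eqref{eq:BQ}, \eqref{eq:A} and $\nu(z)\le\eta$. The sum in (2) is at least
\[
1.35\,m(h)-1.1\,\bar m-\Bigl(\frac{2e^2}{\tau^4}+22\Bigr)\bar m^2-54\eta.
\]
Since $\bar m\le2m_*$, the quadratic term is at most $0.15\,\bar m$ when $m_*$ is small enough. Recalling that $\bar m\le m(h)+\eta$, we obtain the lower bound $m(h)/10-60\eta$. The exceptional probability is at most $\exp(-c\eta^2N)+3\exp(-\eta N)$, which is at most $\exp(-c_2N)$ after increasing $c_1$. \qed

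\subsubsection*{Concluding remarks}

Two questions remain open. First, for a given $N$ the failure probability in Theorem~\ref{thm:main} can be taken as small as $3\exp(-cN/s)$, with $c=c(L,\kappa)$. We do not know whether an efficient decoder can achieve $\exp(-cN)$ when the coordinates are dependent. Second, part (2) of that theorem does not cover noise that is both asymmetric and dependent on $X$. We also note that the constants in Theorem~\ref{thm:iid} are very large, and that its running time is counted in arithmetic operations.

Finally, here is the example showing that under two moments coordinatewise truncation cannot be treated as a perturbation of the covariance. This is why the losses in Theorem~\ref{thm:main} grow only linearly.

\begin{Example}\label{ex}
Let $T\ge1$ and $q=1/(2T^2)$. With probability $q$, let $X$ have independent coordinates equal to $2T$ with probability $1/5$ and to $-T/2$ with probability $4/5$. Otherwise, let its coordinates be independent random signs multiplied by $(2(1-q))^{-1/2}$. Then $X$ is centred and isotropic. By Khintchine's inequality it is $(L,1)$-regular for an absolute constant $L$.

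On the first event, each coordinate of $X-\tilde X$ has mean $2T/5$. Hence, for the unit vector $t=s^{-1/2}(e_1+\dots+e_s)$,
\[
\E\inr{X-\tilde X,t}^2\ge qs\Bigl(\frac{2T}5\Bigr)^2=\frac{2s}{25},
\]
however large $T$ is. In contrast, $\E|\inr{X-\tilde X,t}|\le\sqrt s/T$.
\end{Example}

\end{document}
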